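\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bbf}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newcommand{\Cd}{C^\infty_{\rm c,div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the pressure of incompressible flows\\ in arbitrary domains}
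\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Wolf showed that a distribution $\partial_t\bbf+\bg$ which vanishes on solenoidal test fields has the form $-\partial_t\nabla p_h-\nabla p_0$, with $p_h$ controlled by $\bbf$ and $p_0$ by $\bg$, provided the Stokes projection of the domain is bounded in $W^{-1,q}$. We remove this hypothesis. The representation and its estimates hold in every domain of $\R^n$, for every $1<q<\infty$, with constants depending only on $n$ and $q$. In every John domain the pressure can be given by a bounded linear operator with values in $L^q$. In general it cannot: for each $n\ge2$ we construct a bounded domain in which the gradients are not complemented in $W^{-1,q}$ for any $q\ne2$. For $n\ge3$ its boundary is H\"older continuous with every exponent less than one.
\end{abstract}

\tableofcontents

\section{Introduction}

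Let $\Omega\subset\R^n$ $(n\ge2)$ be a domain, let $1<q<\infty$, and put $Q=\Omega\times\,]a,b[$, where $-\infty<a<b<\infty$. The weak formulation of the equations of an incompressible fluid provides $\bbf,\bg\in L^1(a,b;W^{-1,q}(\Omega)^n)$ such that
\begin{equation}\label{weak}
\int_a^b\big(\langle\bg(t),\bpsi\rangle\eta(t)-\langle\bbf(t),\bpsi\rangle\eta'(t)\big)\,dt=0
\end{equation}
for all solenoidal $\bpsi\in\Cc(\Omega)^n$ and all $\eta\in\Cc(]a,b[)$. For the Navier-Stokes equations, $\bbf=\bu$ is the velocity and $\bg=\nabla\cdot(\bu\otimes\bu-\nu\nabla\bu)$. We look for a pressure $\partial_tp_h+p_0$ satisfying
\begin{gather}
\partial_t(\bbf+\nabla p_h)+\bg+\nabla p_0=0\quad\text{in }\mathscr D'(Q)^n,\label{rep}\\
-\Delta p_h=\nabla\cdot\bbf,\qquad-\Delta p_0=\nabla\cdot\bg,\label{lap}\\
\|\nabla p_h(t)\|_{W^{-1,q}}\le c\|\bbf(t)\|_{W^{-1,q}},\qquad
\|\nabla p_0(t)\|_{W^{-1,q}}\le c\|\bg(t)\|_{W^{-1,q}}\label{est}
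\end{gather}
for a.e.\ $t$. By \eqref{lap}, $p_h$ is harmonic if $\bbf$ is solenoidal. By \eqref{est}, each part of the pressure inherits the time integrability of its own datum.

A splitting with a harmonic part was introduced by Wolf \cite{W07} in the existence theory of non-Newtonian fluids. There the estimate of $p_h$ involves $\bg$ as well. In \cite[Theorem 6.1]{W17} he obtained \eqref{rep}--\eqref{est} by applying a bounded projection onto the gradients to $\bbf(t)$ and $\bg(t)$. This projection has become a common tool in local regularity theory (see e.g.\ \cite{JWZ,LWZ}). It comes from the Stokes system, and its boundedness is a hypothesis on the domain, called $\nabla_q$-regularity. The hypothesis always holds for $q=2$. For $q\ne2$ it is verified in \cite{W17} for $\R^n$, for bounded and exterior $C^1$-domains and for small Lipschitz constants, building on \cite{GSS}. By \cite{BS} it also holds in bounded Lipschitz domains of $\R^3$ for $q$ near $[3/2,3]$.

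In rougher domains a pressure can be defined by duality from a right inverse of the divergence. Such inverses exist in John domains \cite{ADM,DRS}. Saari and Schwarzacher \cite{SS} follow this route in H\"older domains, with weights or with a loss of integrability. A general right inverse, however, does not give \eqref{lap}.

Our main result is that no hypothesis on the domain is needed.
\begin{itemize}
\item[(I)] \emph{For every domain and every $1<q<\infty$, \eqref{weak} implies \eqref{rep}--\eqref{est} with $c=c(n,q)$} (Theorem \ref{main}).
\end{itemize}
The pressure in (I) depends nonlinearly on the data, and $p_h(t)$ is not determined by $\bbf(t)$ alone. One would like to have $p_h(t)=-\PP\bbf(t)$ and $p_0(t)=-\PP\bg(t)$ with a linear operator $\PP$, as in \cite{W17}. We prove the following.
\begin{itemize}
\item[(II)] \emph{This is possible in every domain if \eqref{est} is replaced by interior estimates. In every bounded John domain it is possible with \eqref{est}, and even with estimates of $p_h$ and $p_0$ in $L^q(\Omega)$, for all $1<q<\infty$} (Theorems \ref{local}, \ref{john} and \ref{linear}).
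\item[(III)] \emph{For each $n\ge2$ there is a bounded domain in which, for every $q\ne2$, there is no bounded projection of $W^{-1,q}(\Omega)^n$ onto the gradients. For $n\ge3$ it is of class $C^{0,\alpha}$ for all $\alpha<1$} (Theorem \ref{counter}).
\end{itemize}
Thus one can have any two of the following, but not all three: an arbitrary domain, a linear operator, and the global estimate \eqref{est}. For $n\ge3$, Lipschitz regularity is the exact threshold on the H\"older scale. It is well known that the Helmholtz decomposition can fail for $q\ne2$ \cite{MB}, but that is a statement about one particular projection, whereas (III) excludes all of them. We do not obtain a geometric description of all domains which admit a bounded projection.

The paper is arranged as follows. Section 2 fixes the notation. Sections 3 and 4 construct linear pressure operators in arbitrary domains and in John domains. Section 5 contains the counterexample. In Section 6 we prove the results on time dependent distributions, and in Section 7 we apply them to generalized Navier-Stokes equations. Appendix A contains the lifting lemma behind (I).

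\section{Notations and function spaces}

Throughout, $r=q/(q-1)$. The norm of $W^{1,r}_0(\Omega)$ is $\|\nabla v\|_{L^r}$ if $\Omega$ is bounded, and the usual Sobolev norm otherwise. Its elements are extended by zero. We write $\Cd(\Omega)^n$ for the solenoidal test fields, $p_U$ for the mean of $p$ over $U$, and $L^q_0(\Omega)$ for the functions in $L^q(\Omega)$ with mean zero. Put
\begin{gather*}
X^q=W^{-1,q}(\Omega)^n=(W^{1,r}_0(\Omega)^n)^*,\qquad D^q=\{\bbf\in X^q:\nabla\cdot\bbf=0\},\\
G^q=\{\bbf\in X^q:\bbf=0\text{ on }\Cd(\Omega)^n\}.
\end{gather*}
These spaces are reflexive. The last one is $G^{-1,q}(\Omega)^n$ in \cite{W17}.

Fix a ball $U\Subset\Omega$. By de Rham's theorem, a distribution vanishing on $\Cd(\Omega)^n$ is a gradient. For $\bbf\in G^q$ there is a unique $p\in L^q_{\rm loc}(\Omega)$ with $\nabla p=\bbf$ and $p_U=0$, and the map $\bbf\mapsto p$ is continuous \cite[Lemmas 3.3 and 3.10]{W17}. We call $p$ the \emph{potential} of $\bbf$.

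\begin{lem}\label{sol}
For every $\bbf\in X^q$ there is $\tilde\bbf\in D^q$ with $\bbf-\tilde\bbf\in G^q$ and $\|\tilde\bbf\|_{X^q}\le c(n,q)\|\bbf\|_{X^q}$.
\end{lem}

\begin{proof}
By the Hahn-Banach theorem, $\bbf=\bF_0+\sum_{j=1}^n\partial_j\bF_j$ with $\|\bF_j\|_{L^q(\Omega)}\le c\|\bbf\|_{X^q}$, where $\bF_0=0$ if $\Omega$ is bounded. Extend each $\bF_j$ by zero and replace it by its Helmholtz projection in $L^q(\R^n)^n$. The restriction to $\Omega$ of the resulting distribution is the required $\tilde\bbf$.
\end{proof}

\begin{defin}
A \emph{pressure operator} on $X^q$ is a continuous linear map $\PP:X^q\to L^q_{\rm loc}(\Omega)$ such that
\[
\nabla\PP\bbf=\bbf\quad\forall\,\bbf\in G^q,\qquad\Delta\PP\bbf=\nabla\cdot\bbf\quad\forall\,\bbf\in X^q.
\]
\end{defin}

If $\nabla\PP$ is bounded in $X^q$, it is a projection onto $G^q$. Its adjoint then vanishes on $\Cd(\Omega)^n$ and fixes $\nabla\phi$ for all $\phi\in\Cc(\Omega)$. These are the properties asked for in \cite[(1.2), (1.3)]{W17}.

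\section{A pressure operator for arbitrary domains}

\begin{thm}\label{local}
For every domain $\Omega$ there is a linear map $\PP$ on the algebraic sum of the spaces $X^q$, $1<q<\infty$, whose restriction to each $X^q$ is a pressure operator. Moreover, $\nabla\PP\bbf=\bbf$ for every $\bbf$ in this sum which vanishes on $\Cd(\Omega)^n$.
\end{thm}

\begin{proof}
Let $H$ be the Hilbert space dual to $\Cc(\Omega)^n$ with the norm
\[
\Big(\sum_{|\alpha|\le n+1}\int_\Omega(1+|x|)^{2n}|D^\alpha\bpsi|^2dx\Big)^{1/2}.
\]
This norm dominates the norms of $W^{1,1}$ and $W^{1,\infty}$. Hence every $X^q$ embeds continuously into $H$. Let $G_H$ and $D_H$ be the closed subspaces of gradients and of solenoidal distributions in $H$.

For $\bbf\in G_H+D_H$, let $S\bbf$ be the element of least norm in $(\bbf+G_H)\cap D_H$. It is the unique element of this affine space orthogonal to $G_H\cap D_H$. So $S$ is linear, and it vanishes on $G_H$. By Lemma \ref{sol}, $X^q\subset G_H+D_H$ and $\|S\bbf\|_H\le c\|\bbf\|_{X^q}$.

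Write $\bbf-S\bbf=\nabla p$. Then $\Delta p=\nabla\cdot\bbf$. If $\bbf\in X^q$, interior regularity for the Laplacian gives $p\in L^q_{\rm loc}(\Omega)$. Put $\PP\bbf=p-p_U$. Continuity follows from the closed graph theorem.
\end{proof}

\section{Projections onto the gradients in John domains}

A bounded domain is a \emph{John domain} if there are $x_0\in\Omega$ and $c>0$ such that each $x\in\Omega$ is joined to $x_0$ by a curve $\Gamma$, parametrized by arc length from $x$, with $\dist(\Gamma(t),\partial\Omega)\ge ct$. Bounded Lipschitz domains are John domains. They also satisfy
\begin{equation}\label{thick}
|B_\rho(x)\setminus\Omega|\ge c\rho^n\qquad\forall\,x\in\partial\Omega,\ 0<\rho\le1.
\end{equation}

We first project Sobolev functions on $\R^n$ onto $W^{1,r}_0(\Omega)$. Under \eqref{thick} this is a variant of Whitney's extension. Without \eqref{thick} we use averages weighted by a capacity on a tree. Related averages were used for linear extension on trees by Fefferman and Klartag \cite{FK} and, with arbitrary weights, by Yang, Yuan and Zhao \cite[Theorem 2.1]{YYZ}. For extension from general compact subsets of $\R^n$, with a loss in the exponent, see \cite{Ty}.

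\begin{lem}\label{cut}
Let $\Omega$ be a bounded John domain and $1<r<\infty$. There is a linear map $T$ from $\{u\in W^{1,r}_{\rm loc}(\R^n):\nabla u\in L^r\}$ into $W^{1,r}_0(\Omega)$ such that
\[
\|\nabla Tu\|_{L^r}\le c\|\nabla u\|_{L^r(\R^n)},\qquad Tu=u\quad\text{for }u\in\Cc(\Omega).
\]
If \eqref{thick} holds, $T$ can be chosen independent of $r$ and such that $\|Tu\|_{L^r}\le c\|u\|_{L^r(\R^n)}$.
\end{lem}

\begin{proof}
1. \emph{Cubes.} We may assume that $\overline\Omega\subset\,]0,1[^n$ and $\operatorname{diam}\Omega=1/2$. Let $\TT_k$ be the set of half-open dyadic subcubes of $K_0=[0,1[^n$ of side $2^{-k}$ which meet $\partial\Omega$. For such a cube $K$, let $\ell_K$ be its side and $\hat K$ its parent, and put
\[
\omega_K=\ell_K^{n-r},\qquad\gamma_K=\ell_K\,|\nabla u|_{5K}.
\]
Note that $\hat K\subset3K\subset2\hat K$. Write $K'\sim K$ if $K'$ and $K$ belong to the same $\TT_k$ and $3K'$ meets $2K$. In this case $K'\subset5K$. By Poincar\'e's inequality, $|u_K-u_{\hat K}|$ and $|u_K-u_{K'}|$ are at most $c\gamma_K$.

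By the John condition, $2K$ contains a ball of radius $c\ell_K$ on which $\dist(\cdot,\partial\Omega)$ is comparable to $\ell_K$. These balls have bounded overlap. The maximal theorem therefore gives $\sum_K|K|(|h|_{5K})^s\le c\|h\|^s_{L^s}$ for $1<s<\infty$. Taking $s=r$, and then $s=q$ and using duality, we get
\begin{equation}\label{sparse}
\sum_K\omega_K\gamma_K^r\le c\|\nabla u\|^r_{L^r},\qquad
\Big\|\sum_K\frac{b_K}{\ell_K}1_{3K}\Big\|_{L^r}^r\le c\sum_K\omega_Kb_K^r
\end{equation}
for all $b_K\ge0$.

2. \emph{Averages.} Fix $J\ge2$. The constants below do not depend on $J$, and $\sum'$ denotes summation over $\TT_1\cup\dots\cup\TT_J$. For $K\in\TT_J$ put $\theta_K=1$, $\kappa_K=\omega_K$ and $a_K=u_K$. For $K\in\TT_k$ with $k<J$ define recursively
\[
\sigma_K=\sum_{\hat K'=K}\kappa_{K'},\qquad a_K=\frac1{\sigma_K}\sum_{\hat K'=K}\kappa_{K'}a_{K'},
\]
and let $\theta_K\in\,]0,1[$ and $\kappa_K$ be the unique solution of
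\[
\kappa_K=\omega_K\theta_K^{r-1}=\sigma_K(1-\theta_K)^{1/2}.
\]
Then
\begin{equation}\label{weights}
(1+\theta_K/2)\kappa_K\le\sigma_K\le c\kappa_K,\qquad(1-\theta_K)\sigma_K\le(1-\theta_K/2)\kappa_K.
\end{equation}
The bound $\sigma_K\le c\kappa_K$ is clear for $\theta_K\le1/2$. For $\theta_K>1/2$ it follows from $\sigma_K\le2^r\omega_K$.

Let $d_K=|a_K-u_K|$, which vanishes on $\TT_J$. We use Jensen's inequality and the inequality $(s+t)^r\le(1+\theta/4)s^r+c\theta^{1-r}t^r$ for $0<\theta\le1$. They give
\[
\sigma_Kd_K^r\le\sum_{\hat K'=K}\kappa_{K'}(d_{K'}+c\gamma_{K'})^r
\le\sum_{\hat K'=K}\big((1+\theta_{K'}/4)\kappa_{K'}d_{K'}^r+c\,\omega_{K'}\gamma_{K'}^r\big).
\]
Sum over $\TT_0\cup\dots\cup\TT_{J-1}$. By \eqref{weights}, \eqref{sparse} and $\theta_K\kappa_K=\omega_K\theta_K^r$,
\begin{equation}\label{dest}
\sigma_{K_0}d_{K_0}^r+{\sum}'\omega_K\theta_K^rd_K^r\le c\|\nabla u\|_{L^r}^r.
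\end{equation}

3. \emph{Iteration.} Choose cut-off functions $1_{2K}\le\chi_K\le1_{3K}$ with $|\nabla\chi_K|\le c/\ell_K$. For $K\in\TT_k$, $1\le k\le J$, put
\[
\psi_K=\frac{\theta_K\chi_K}{\max\{1,\sum_{K'\in\TT_k}\theta_{K'}\chi_{K'}\}},\qquad\Theta_k=\sum_{K\in\TT_k}\psi_K.
\]
Then $\psi_K\le\theta_K$, $|\nabla\psi_K|\le c\theta_K/\ell_K$ and $\Theta_k\le1$. Moreover $\Theta_k\ge\theta_K$ on $2K$. Define $U_0\equiv a_{K_0}$ and
\[
U_k=(1-\Theta_k)U_{k-1}+\sum_{K\in\TT_k}\psi_Ka_K\qquad(1\le k<J).
\]
For $K\in\TT_k$, $k<J$, let $e_K=\sup_{2K}|U_k-u_K|$. Then $e_{K_0}=d_{K_0}$, and for $k\ge1$
\begin{equation}\label{rec}
e_K\le(1-\theta_K)e_{\hat K}+F_K,\qquad F_K=c\gamma_K+\sum_{K'\sim K}\theta_{K'}d_{K'}.
\end{equation}
By convexity, $e_K^r\le(1-\theta_K)e_{\hat K}^r+\theta_K^{1-r}F_K^r$. Multiplying by $\sigma_K$ and using \eqref{weights}, we find
\[
\sum_{\hat K'=K}\kappa_{K'}e_{\hat K'}^r=\sigma_Ke_K^r\le(1-\theta_K/2)\kappa_Ke_{\hat K}^r+c\,\omega_KF_K^r.
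\]
Sum over $\TT_1\cup\dots\cup\TT_{J-1}$ and add $\sigma_{K_0}e_{K_0}^r$ to both sides. With \eqref{sparse} and \eqref{dest} this yields
\begin{equation}\label{eest}
{\sum}'\omega_K\theta_K^re_{\hat K}^r\le c\|\nabla u\|_{L^r}^r.
\end{equation}

4. \emph{The operator.} Put $T_Ju=1_\Omega(1-\Theta_J)(u-U_{J-1})$. This function vanishes near $\partial\Omega$, so it lies in $W^{1,r}_0(\Omega)$. From
\[
\nabla U_k=(1-\Theta_k)\nabla U_{k-1}+\sum_{K\in\TT_k}(a_K-U_{k-1})\nabla\psi_K
\]
we obtain
\[
|\nabla T_Ju|\le|\nabla u|+c{\sum}'\frac{\theta_K}{\ell_K}(d_K+\gamma_K+e_{\hat K})1_{3K}+c\sum_{K\in\TT_J}\frac{|u-u_K|}{\ell_K}1_{3K}.
\]
The first sum is estimated by \eqref{sparse}, \eqref{dest} and \eqref{eest}, and the second by Poincar\'e's inequality. Hence $\|\nabla T_Ju\|_{L^r}\le c\|\nabla u\|_{L^r}$. If $u\in\Cc(\Omega)$ and $J$ is large, all $a_K$ vanish and $T_Ju=u$. We define $Tu$ as the weak limit of $T_Ju$ along a fixed free ultrafilter.

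5. If \eqref{thick} holds, replace step 2 by the choice $\theta_K=1$, $a_K=u_{2K\setminus\Omega}$, which does not involve $r$. Then $d_K\le c\gamma_K$, and $e_K\le F_K$ by \eqref{rec}. So the sums $\sum'$ in \eqref{dest} and \eqref{eest} are bounded directly by \eqref{sparse}, and step 4 applies. Finally, $U_{J-1}(x)$ is a convex combination of numbers $a_K$ with $x\in3K$. Hence $|T_Ju|$ is bounded by a multiple of the maximal function of $u$.
\end{proof}

In a bounded John domain there is a linear operator $B_0$, bounded from $L^r_0(\Omega)$ into $W^{1,r}_0(\Omega)^n$ for all $1<r<\infty$, which satisfies $\nabla\cdot B_0h=h$ and maps test functions of mean zero to test fields \cite[Theorem 5.2]{DRS}. In a Lipschitz domain it can be chosen so that, in addition,
\begin{equation}\label{neg}
\|B_0\nabla\cdot\bv\|_{L^r}\le c\|\bv\|_{L^r}\qquad\forall\,\bv\in W^{1,r}_0(\Omega)^n
\end{equation}
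(see \cite[Theorem 2.5]{GHH}).

\begin{thm}\label{john}
Let $\Omega$ be a bounded John domain and $1<q<\infty$. There is a pressure operator $\PP:X^q\to L^q_0(\Omega)$ with
\begin{equation}\label{Lq}
\|\PP\bbf\|_{L^q(\Omega)}\le c\|\bbf\|_{X^q}.
\end{equation}
In particular, $\nabla\PP$ is a bounded projection onto $G^q$. If \eqref{thick} holds, $\PP$ can be chosen independent of $q$. If $\Omega$ is a Lipschitz domain, it can be chosen to satisfy also
\begin{equation}\label{W1q}
\|\PP\bu\|_{W^{1,q}(\Omega)}\le c\|\bu\|_{L^q(\Omega)}\qquad\forall\,\bu\in L^q(\Omega)^n.
\end{equation}
\end{thm}

\begin{proof}
For $h\in L^r_0(\Omega)$ let $\bv_h$ be the gradient of the Newtonian potential of $h$, so that $\nabla\cdot\bv_h=h$ and $\|\nabla\bv_h\|_{L^r(\R^n)}\le c\|h\|_{L^r}$. Put
\[
Bh=T\bv_h+B_0(h-\nabla\cdot T\bv_h).
\]
Then $B:L^r_0(\Omega)\to W^{1,r}_0(\Omega)^n$ is bounded and $\nabla\cdot Bh=h$. If $h=\Delta\phi$ with $\phi\in\Cc(\Omega)$, then $\bv_h=\nabla\phi=T\bv_h$, and so $B\Delta\phi=\nabla\phi$. Define $\PP\bbf\in L^q_0(\Omega)$ by
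\[
\int_\Omega h\,\PP\bbf\,dx=-\langle\bbf,Bh\rangle\qquad\forall\,h\in L^r_0(\Omega).
\]
Then \eqref{Lq} holds, and the choice $h=\Delta\phi$ gives $\Delta\PP\bbf=\nabla\cdot\bbf$.

Let $\bbf=\nabla p\in G^q$. For test functions $h$ of mean zero we have $\int ph\,dx=-\langle\bbf,B_0h\rangle$, whence $p\in L^q(\Omega)$. Consequently $\int h\,\PP\bbf\,dx=\int p\,\nabla\cdot Bh\,dx=\int ph\,dx$, that is, $\PP\bbf=p-p_\Omega$.

Under \eqref{thick}, $B$ does not depend on $r$. Finally, let $\Omega$ be Lipschitz and $h=\nabla\cdot\bpsi$ with $\bpsi\in\Cc(\Omega)^n$. Then $\|\bv_h\|_{L^r(\R^n)}\le c\|\bpsi\|_{L^r}$ by the Calder\'on-Zygmund inequality. Lemma \ref{cut} and \eqref{neg} give $\|B\nabla\cdot\bpsi\|_{L^r}\le c\|\bpsi\|_{L^r}$, and \eqref{W1q} follows by duality.
\end{proof}

\begin{rem}
1. Estimate \eqref{Lq} implies that the divergence maps $W^{1,r}_0(\Omega)^n$ onto $L^r_0(\Omega)$. For bounded simply connected planar domains this is equivalent to the John condition \cite{JKK}. So in this class the hypothesis of Theorem \ref{john} is necessary.

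2. In \cite[Corollary 6.4]{W17}, estimate \eqref{W1q} requires a $C^2$-boundary.
\end{rem}

\section{Domains without a projection}

We compare two families of vector fields under random signs. The first overlap and add up like an $\ell^2$-sum. The second are almost disjoint and add up like an $\ell^r$-sum. This way of excluding a projection goes back to Rosenthal's work on subspaces of $L^p$ \cite{Ro}. Here we realize it by flows through a stack of sieves.

Let $N\ge3$ and $m=2^N$. For $0\le j\le m$, let $\lambda(j)$ be the least $l\ge0$ such that $2^{N-l}$ divides $j$. At most $2^{l+1}$ indices satisfy $\lambda(j)=l$. Put
\[
h_l=m^{N^2-l}\quad(0\le l\le N),\qquad L=m^2h_0^2,\qquad y_0=0,\quad y_{j+1}=y_j+h_{\lambda(j)}.
\]
Note that $y_{m+1}\le L$. Let $R=\,]-2L,2L[^n$, and let $Z(\rho)$ be the set of $x\in\R^n$ for which $(x_1,x_2)$ has distance at most $\rho$ from $\mathbb Z\times\{y_1,\dots,y_m\}$.

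\begin{defin}
A domain $\Omega$ \emph{contains a sieve of order $N$} if, after a translation and a dilation,
\[
R\setminus Z(1/8)\subset\Omega,\qquad R\cap Z(1/16)\cap\Omega=\emptyset.
\]
\end{defin}

\begin{lem}\label{sieve}
Let $1<r<\infty$ and $\beta=|1/r-1/2|$. Let $\Omega$ be bounded and contain a sieve of order $N\ge N_0(n,r)$. Let $P$ be a bounded linear operator in $W^{1,r}_0(\Omega)^n$ which fixes every element of $\Cd(\Omega)^n$ and whose range consists of solenoidal fields. Then $\|P\|\ge c(n,r)N^{\beta/2}$.
\end{lem}

\begin{proof}
The norm of $P$ is invariant under translations and dilations, so we may use the coordinates of the definition. All constants depend only on $n$ and $r$. The norms $\|\cdot\|$ are those of $W^{1,r}_0(\Omega)^n$ and $X^q$. We write $\eps_1,\dots,\eps_N$ for independent random signs and $\Ex$ for the expectation.

1. \emph{Channels and parameters.} Write $\bar x=(x_1,x_3,\dots,x_n)$, $I=\,]-L,L[^{n-1}$ and $V=mL^{n-1}$. Put
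\[
C_j=\{\bar x\in I,\ y_j<x_2<y_{j+1}\},\qquad\Sigma_l=\bigcup_{\lambda(j)=l}C_j.
\]
Then $|\Sigma_l|\le c\,2^{l-N}h_lV$.

Let $v\in\Cc(\Omega)$ and $1\le j\le m$. For fixed $x_3,\dots,x_n$, the function $v$ vanishes on a quarter disc of radius $1/16$ in each of the squares $]i,i+1[\,\times\,]y_j,y_j+1[$ which meet the section of $C_j$. The Poincar\'e and trace inequalities in these squares, followed by integration in $x_2$, give
\begin{equation}\label{poin}
\int_{\bar x\in I,\,x_2=y_j}|v|^rd\bar x\le c\int_{C_j}|\nabla v|^rdx,\qquad
\int_{C_j}|v|^rdx\le c\,h_{\lambda(j)}^r\int_{C_j}|\nabla v|^rdx.
\end{equation}

For $0\le l\le N$ and $1\le k\le N$ set
\[
\mu=N^{(1/r-1/2)/2},\qquad\alpha_l=h_l^{-2}(2^{l-N}h_l)^{1/r},\qquad\xi_k=\mu\alpha_k.
\]
We have $h_N=h_0^{1-1/N}$ and $h_0^{-2}\le\alpha_k\le h_N^{1/r-2}$. Since $r>1$, for large $N$
\begin{equation}\label{par}
\alpha_{l+1}\ge m\alpha_l,\qquad h_0\le h_N^r,\qquad L^{-1}\le\xi_k\le h_0^{-1}.
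\end{equation}

Define the Rademacher sequences and their partial sums by
\[
\rho_k(j)=(-1)^{\lfloor(j-1)2^{k-N}\rfloor}\quad(1\le j\le m),\qquad H_k(j)=\sum_{i=1}^j\rho_k(i),
\]
and put $\rho_k(0)=\rho_k(m+1)=0$. Then $|H_k|\le2^{N-k}$, and
\begin{equation}\label{rad}
\rho_k(j)=\rho_k(j+1)\quad\text{if }\lambda(j)>k,\qquad H_k(j)=0\quad\text{if }\lambda(j)<k.
\end{equation}

2. \emph{Solenoidal fields.} Fix $\chi\in\Cc(]-\frac12,\frac12[^{n-1})$ with $\chi=1$ on $[-\frac14,\frac14]^{n-1}$. Fix a smooth function $\tau$ on $\R$ such that $\tau(t)-t$ is $1$-periodic, $|\tau(t)-t|\le1$, and $\tau=0$ on $[-\frac14,\frac14]$. Put
\[
s_k(\bar x)=\xi_k^{-1}\sin(\xi_kx_1)\chi(\bar x/L),\qquad\tilde s_k(\bar x)=s_k(\tau(x_1),x_3,\dots,x_n).
\]
Both functions are supported in $I$. By \eqref{par},
\[
|\nabla^is_k|\le c\,\xi_k^{i-1}\quad(i=0,1,2),\qquad|\tilde s_k-s_k|+|\nabla\tilde s_k|+|\nabla^2\tilde s_k|\le c.
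\]
Let $\zeta(x_2)$ be a cut-off function with $|\zeta|+|\zeta'|+|\zeta''|\le c$, equal to $1$ within distance $1/4$ of $\{y_1,\dots,y_m\}$ and to $0$ beyond distance $1/2$. Put
\[
S_k=s_k+\zeta(\tilde s_k-s_k),\qquad\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0).
\]
Then $\nabla^\perp S_k=0$ on $Z(1/4)$.

Choose a smooth function $\Phi_k(x_2)$, supported in $[y_0,y_{m+1}]$, with $\Phi_k=\rho_k(j)$ on $[y_j-1,y_j+1]$ for $0\le j\le m+1$. On $[y_j,y_{j+1}]$ we require $|\Phi_k^{(i)}|\le c\,h_{\lambda(j)}^{-i}$ for $i=0,1,2$, and that $\Phi_k$ be constant if $\lambda(j)>k$. This is possible by \eqref{rad}. As $\zeta\Phi_k'=0$, we have
\[
\bz_k:=\nabla^\perp(\Phi_kS_k)=\bv_k+\bw_k,\qquad\bv_k=\Phi_k\nabla^\perp S_k,\qquad\bw_k=-\Phi_k's_k\boldsymbol e_1.
\]
All three fields belong to $\Cc(\Omega)^n$, and $\bz_k$ is solenoidal.

The gradients $\nabla\bv_k$ are supported in $\bigcup\overline{C_j}$, a set of measure at most $ch_0V$. They are bounded by $c$ within distance $1$ of the hyperplanes $x_2=y_j$, and by $c(h_N^{-1}+\xi_k)\le c/h_N$ elsewhere. Since $h_0\le h_N^r$, it follows that $\int\max_k|\nabla\bv_k|^rdx\le cV$. Khintchine's inequality gives
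\begin{equation}\label{v}
\|\bv_k\|\le cV^{1/r},\qquad\Ex\Big\|\sum_k\eps_k\bv_k\Big\|\le cN^{1/2}V^{1/r}.
\end{equation}

On $\Sigma_l$ we have $\bw_k=0$ if $l>k$. If $l\le k$, then $|\nabla\bw_k|\le c\,\xi_k^{-1}h_l^{-2}$ there, because $\xi_kh_l\le1$. Thus
\[
\|\nabla\bw_k\|_{L^r(\Sigma_l)}\le c\,\xi_k^{-1}\alpha_lV^{1/r}\le c\mu^{-1}m^{l-k}V^{1/r}\qquad(l\le k).
\]
The sets $\Sigma_l$ are disjoint. Summing the geometric series, we get for every choice of signs
\begin{equation}\label{w}
\|\bw_k\|\le c\mu^{-1}V^{1/r},\qquad\Big\|\sum_k\eps_k\bw_k\Big\|\le c\mu^{-1}N^{1/r}V^{1/r}.
\end{equation}

3. \emph{Gradients.} Let $p_k=H_k(j)\partial_1s_k$ on $C_j$, and $p_k=0$ outside the channels. Let $\bF_k=H_k(j)\nabla\partial_1s_k$ on $C_j$, and $\bF_k=0$ elsewhere. Then $\nabla p_k=\bv_k^*+\bw_k^*$, where
\[
\langle\bv_k^*,\bpsi\rangle=\sum_{j=1}^m\rho_k(j)\int_{x_2=y_j}\partial_1s_k\,\psi_2\,d\bar x,\qquad
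\langle\bw_k^*,\bpsi\rangle=\int\bF_k\cdot\bpsi\,dx.
\]
Since $|\partial_1s_k|\le c$, the first inequality in \eqref{poin} and Khintchine's inequality yield
\begin{equation}\label{vs}
\|\bv_k^*\|\le cV^{1/q},\qquad\Ex\Big\|\sum_k\eps_k\bv_k^*\Big\|\le cN^{1/2}V^{1/q}.
\end{equation}
By \eqref{rad}, $\bF_k=0$ on $\Sigma_l$ for $l<k$. For $l\ge k$,
\begin{align*}
h_l\|\bF_k\|_{L^q(\Sigma_l)}&\le c\,h_l\,2^{N-k}\xi_k(2^{l-N}h_lV)^{1/q}\\
&=c\,2^{l-k}\xi_k\alpha_l^{-1}V^{1/q}\le c\mu(2/m)^{l-k}V^{1/q}.
\end{align*}
The second inequality in \eqref{poin} and H\"older's inequality therefore give
\begin{equation}\label{ws}
\|\bw_k^*\|\le c\mu V^{1/q},\qquad\Big\|\sum_k\eps_k\bw_k^*\Big\|\le c\mu N^{1/q}V^{1/q}.
\end{equation}

4. \emph{Conclusion.} On $x_2=y_j$ the second component of $\bz_k$ is $\rho_k(j)\partial_1\tilde s_k$. Hence, for large $N$,
\[
\langle\bv_k^*,\bz_k\rangle=m\int_I\partial_1s_k\,\partial_1\tilde s_k\,d\bar x
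=m\int_I\big(|\partial_1s_k|^2-(\tilde s_k-s_k)\partial_1^2s_k\big)d\bar x\ge cV.
\]
Indeed, the first term contributes at least $cV$, and the second is $O(\xi_kV)$.

On the other hand, $\bz_k=P\bv_k+P\bw_k$. Also $\langle\nabla p_k,P\bv_k\rangle=0$, because $P\bv_k$ is solenoidal. Therefore
\begin{equation}\label{trace}
cNV\le\sum_k\langle\bv_k^*,\bz_k\rangle=\sum_k\langle\bv_k^*,P\bw_k\rangle-\sum_k\langle\bw_k^*,P\bv_k\rangle.
\end{equation}
The first sum on the right can be estimated term by term, or by writing it as $\Ex\langle\sum_k\eps_k\bv_k^*,P\sum_k\eps_k\bw_k\rangle$. The same applies to the second sum. From \eqref{v}--\eqref{trace} we obtain
\[
cN\le\|P\|\Big(\mu^{-1}N^{\min\{1,\frac12+\frac1r\}}+\mu N^{\min\{1,\frac12+\frac1q\}}\Big)=2\|P\|N^{1-\beta/2}.\qedhere
\]
\end{proof}

\begin{thm}\label{counter}
For every $n\ge2$ there is a bounded domain $\Omega\subset\R^n$ such that, for every $q\in\,]1,\infty[\,\setminus\{2\}$, there is no bounded linear projection of $X^q$ onto $G^q$. If $n\ge3$, the boundary can be chosen smooth outside one point and of class $C^{0,\alpha}$ for every $\alpha<1$.
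\end{thm}

\begin{proof}
Let $E^*$ be such a projection and $E$ its adjoint. Then $P=I-E$ projects $W^{1,r}_0(\Omega)^n$ onto the annihilator of $G^q$, which is the closure of $\Cd(\Omega)^n$. By Lemma \ref{sieve} it suffices to construct a bounded domain containing sieves of all orders $N\ge3$.

Let $n=2$. For each $N$, finitely many discs of $Z(1/8)$ meet $R$. Place scaled copies of these configurations in disjoint squares in the punctured unit disc, converging to the origin. Removing the copied discs and the origin from the unit disc gives $\Omega$.

Let $n\ge3$ and $x'=(x_1,\dots,x_{n-1})$. The sets $Z(\rho)$ do not depend on $x_n$, so we may regard them as subsets of $\R^{n-1}$. Choose $0\le\varphi_N\in\Cc(\R^{n-1})$ which, within $[-2L,2L]^{n-1}$, equals $5L$ on $Z(1/16)$ and vanishes outside $Z(1/8)$. Then $\{x_n>\varphi_N(x')\}$ contains a sieve of order $N$, in the cube $R+2L\boldsymbol e_n$. Put
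\[
\varphi(x')=\sum_{N\ge3}\delta_N\,\varphi_N\Big(\frac{x'-2^{-N}\boldsymbol e_1}{\delta_N}\Big).
\]
Take $\delta_N>0$ so small that the support of the $N$-th term and the corresponding scaled cube lie within distance $2^{-N-2}$ of $2^{-N}\boldsymbol e_1$, and that this term has norm at most $2^{-N}$ in $C^{0,1-1/N}$. This is possible because its H\"older seminorm is a fixed multiple of $\delta_N^{1/N}$. Then $\varphi\in C^{0,\alpha}$ for all $\alpha<1$, and $\varphi$ is smooth outside the origin. Let $\Omega_0\subset\{x_n>0\}$ be a smooth bounded domain containing $]-1,1[^{n-1}\times\,]0,1[$. The domain $\Omega=\Omega_0\cap\{x_n>\varphi(x')\}$ has the required properties.
\end{proof}

\section{The pressure of time dependent distributions}

We now prove the main result.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be any domain and $1<q<\infty$. Let $\bbf,\bg\in L^1(a,b;X^q)$ satisfy \eqref{weak}.

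1. There are $p_h,p_0\in L^1(a,b;L^q_{\rm loc}(\Omega))$, with gradients in $L^1(a,b;X^q)$, which satisfy \eqref{rep}, \eqref{lap} and \eqref{est} with $c=c(n,q)$.

2. If $\nabla\cdot\bbf=0$, then $p_h(t)$ is harmonic for a.e.\ $t$. If moreover $\bbf:[a,b]\to X^q$ is weakly continuous, then $p_h$ is continuous in $\Omega\times[a,b]$.
\end{thm}

\begin{proof}
1. Let $Y=X^q/G^q$, with quotient map $\pi$. Condition \eqref{weak} says that $\int_a^b(\bg\eta-\bbf\eta')\,dt\in G^q$ for all $\eta$. In other words, $y=\pi\bbf$ belongs to $W^{1,1}(a,b;Y)$ and $y'=-\pi\bg$.

By Lemma \ref{sol}, every $z\in Y$ has a preimage in $D^q$ of norm at most $c(n,q)\|z\|$. Lemma \ref{lift} therefore provides $\bw\in W^{1,1}(a,b;D^q)$ with $\pi\bw=y$ and
\[
\|\bw(t)\|_{X^q}\le c\|\bbf(t)\|_{X^q},\qquad\|\bw'(t)\|_{X^q}\le c\|\bg(t)\|_{X^q}\quad\text{for a.e.\ }t.
\]
Both $\bw-\bbf$ and $-\bw'-\bg$ take values in $G^q$. Let $p_h$ and $p_0$ be their potentials. Then \eqref{est} holds, and
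\[
\partial_t(\bbf+\nabla p_h)=\bw'=-\bg-\nabla p_0,
\]
which is \eqref{rep}. Since $\nabla\cdot\bw=\nabla\cdot\bw'=0$, we also have \eqref{lap}.

2. Harmonicity follows from \eqref{lap} and Weyl's lemma. Let $\bbf$ be weakly continuous. Then $\pi\bbf(t)=\pi\bw(t)$ and $\nabla\cdot\bbf(t)=0$ for every $t$. So $p_h(t)$ is defined and harmonic for every $t$, and it is weakly continuous and bounded in $L^q_{\rm loc}(\Omega)$. Locally in $x$, the mean value property gives $p_h(x,t)=\int\phi(x-z)p_h(z,t)\,dz$ with a radial mollifier $\phi$. The right-hand side is continuous in $t$, and Lipschitz in $x$ uniformly in $t$.
\end{proof}

The linear operators of Sections 3 and 4 allow terms with different exponents to be treated separately.

\begin{thm}\label{linear}
Let $\bbf=\sum_{i=1}^M\bbf_i$ and $\bg=\sum_{i=1}^M\bg_i$ satisfy \eqref{weak}, where $\bbf_i,\bg_i\in L^1(a,b;X^{q_i})$ and $1<q_i<\infty$. Consider the following two cases.
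\begin{itemize}
\item[(i)] $\Omega$ is any domain, and $\PP$ is the operator of Theorem \ref{local}.
\item[(ii)] $\Omega$ is a bounded John domain, $\PP$ is the operator of Theorem \ref{john}, and either all $q_i$ are equal or \eqref{thick} holds.
\end{itemize}
In both cases $p_h=-\sum_i\PP\bbf_i$ and $p_0=-\sum_i\PP\bg_i$ satisfy \eqref{rep} and \eqref{lap}, and
\[
\|\PP\bbf_i(t)\|_{L^{q_i}(\Omega')}\le c\|\bbf_i(t)\|_{X^{q_i}},\qquad
\|\PP\bg_i(t)\|_{L^{q_i}(\Omega')}\le c\|\bg_i(t)\|_{X^{q_i}}.
\]
Here $\Omega'\Subset\Omega$ is arbitrary in case {\rm(i)}, and $\Omega'=\Omega$ in case {\rm(ii)}. The constant depends on $q_i$, $\Omega$ and $\Omega'$. If $\nabla\cdot\bbf=0$ and the $\bbf_i$ are weakly continuous, then $p_h$ is harmonic in $x$ and continuous in $\Omega\times[a,b]$.
\end{thm}

\begin{proof}
The functional $\bF=\int_a^b(\bg\eta-\bbf\eta')\,dt$ vanishes on $\Cd(\Omega)^n$, so $\bF=\nabla\PP\bF$. In case (ii) we use here that $\bF\in X^{\min q_i}$. Since $\PP$ commutes with the integral, this is \eqref{rep} for test fields of the form $\bpsi(x)\eta(t)$, whose linear span is dense. The equations \eqref{lap} and the estimates are properties of $\PP$. Continuity follows as in Theorem \ref{main}.
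\end{proof}

Finally, we show that in Theorem \ref{main} one cannot make $p_h(t)$ a continuous function of $\bbf(t)$, even a nonlinear one.

\begin{cor}
Let $\Omega$ be the domain of Theorem \ref{counter} and $q\ne2$. There is no continuous map $\mathcal N:X^q\to G^q$ such that, for all smooth $\bbf,\bg:[a,b]\to X^q$ satisfying \eqref{weak}, equation \eqref{rep} holds with $\nabla p_h(t)=\mathcal N(\bbf(t))$ and
\[
\|\nabla p_0\|_{L^1(a,b;X^q)}\le c\|\bg\|_{L^1(a,b;X^q)},
\]
where $c$ is independent of $\bbf$ and $\bg$.
\end{cor}

\begin{proof}
Suppose that $\mathcal N$ exists, and put $W=I+\mathcal N$. Let $\bbf_0,\bbf_1\in X^q$ and $\bF\in G^q$. Take $\bbf$ affine with $\bbf(a)=\bbf_0$ and $\bbf(b)=\bbf_1$, and take $\bg=(\bbf_0-\bbf_1+\bF)/(b-a)$. Then \eqref{weak} holds, and integration of \eqref{rep} gives
\[
\|W(\bbf_1)-W(\bbf_0)\|_{X^q}\le(1+c)\|\bbf_0-\bbf_1+\bF\|_{X^q}.
\]
So $W$ is Lipschitz, and it is constant on $G^q$. Hence $\mathcal N(0)-\mathcal N$ is a Lipschitz retraction of $X^q$ onto $G^q$. By Lindenstrauss' theorem \cite{Li}, a reflexive subspace of a Banach space which is the range of a Lipschitz retraction is the range of a bounded linear projection. This contradicts Theorem \ref{counter}.
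\end{proof}

\section{An application to generalized Navier-Stokes equations}

Let $\Omega$ be bounded. Let $\bu:[a,b]\to L^2(\Omega)^n$ be weakly continuous with $\nabla\cdot\bu=0$, and let $\bA=\sum_{i=1}^M\bA_i$ with $\bA_i\in L^1(a,b;L^{q_i}(\Omega)^{n\times n})$ and $1<q_i<\infty$. Assume that
\[
\int_Q(\bu\cdot\partial_t\bphi+\bA:\nabla\bphi)\,dx\,dt=0
\]
for all solenoidal $\bphi\in\Cc(Q)^n$. The typical example is $\bA_1=\bu\otimes\bu$ and $\bA_2=-\boldsymbol S$, where $\boldsymbol S$ is the viscous stress of a Newtonian or power-law fluid. No boundary condition is imposed.

\begin{cor}
There are $p_h$ and $p_0$, with $p_h$ harmonic in $x$ and continuous in $\Omega\times[a,b]$, such that
\[
\partial_t(\bu+\nabla p_h)+\nabla\cdot\bA+\nabla p_0=0\quad\text{in }\mathscr D'(Q)^n
\]
and, with $q=\min\{2,q_1,\dots,q_M\}$, for a.e.\ $t$
\[
\|\nabla p_h(t)\|_{X^q}\le c\|\bu(t)\|_{L^2},\qquad\|\nabla p_0(t)\|_{X^q}\le c\|\bA(t)\|_{L^q}.
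\]
If $\Omega$ is a Lipschitz domain, they can be chosen so that $p_0=\sum_ip_0^i$ and
\[
\|p_h(t)\|_{W^{1,2}(\Omega)}\le c\|\bu(t)\|_{L^2},\qquad\|p_0^i(t)\|_{L^{q_i}(\Omega)}\le c\|\bA_i(t)\|_{L^{q_i}}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\bbf=\bu$ and $\bg=\nabla\cdot\bA$. In the Lipschitz case use Theorem \ref{linear}\,(ii) and \eqref{W1q} instead.
\end{proof}

\appendix
\section{Lifting of vector valued functions}

\begin{lem}\label{lift}
Let $D$ and $Y$ be Banach spaces, with $D$ reflexive. Let $\pi:D\to Y$ be bounded and linear, and suppose that every $z\in Y$ has a preimage of norm at most $\kappa\|z\|$. For every $y\in W^{1,1}(a,b;Y)$ there is $w\in W^{1,1}(a,b;D)$ with $\pi w=y$ and
\[
\|w(t)\|\le6\kappa\|y(t)\|\quad\text{for all }t,\qquad\|w'(t)\|\le18\kappa\|y'(t)\|\quad\text{for a.e.\ }t.
\]
\end{lem}

\begin{proof}
By the Bartle-Graves theorem, in the form of \cite[Proposition 7.2]{Mi}, there is a continuous map $\sigma:Y\to D$, in general nonlinear, with $\pi\sigma(z)=z$ and $\|\sigma(z)\|\le2\kappa\|z\|$. For $\eps>0$ put
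\[
\nu=\|y\|+\eps,\qquad\lambda=2\|y'\|/\nu\in L^1(a,b),\qquad\Lambda(t)=\exp\int_a^t\lambda\,ds.
\]
Let $w_\eps$ solve the linear equation
\[
w_\eps'+\lambda w_\eps=\sigma(y')+\lambda\sigma(y),\qquad w_\eps(a)=\sigma(y(a)).
\]
The function $z=\pi w_\eps-y$ satisfies $z'+\lambda z=0$ and $z(a)=0$. Hence $\pi w_\eps=y$.

The right-hand side of the equation has norm at most $6\kappa\|y'\|$. Since $|\nu'|\le\|y'\|$, we have
\[
\|(\Lambda w_\eps)'\|\le6\kappa\Lambda\|y'\|\le6\kappa\Lambda(\nu'+2\|y'\|)=6\kappa(\Lambda\nu)'.
\]
Integration gives $\|w_\eps\|\le6\kappa\nu$. The equation then yields
\[
\|w_\eps'\|\le6\kappa\|y'\|+6\kappa\lambda\nu=18\kappa\|y'\|.
\]

Write $w_\eps'=\|y'\|h_\eps$ with $\|h_\eps\|\le18\kappa$. The space $L^2(\|y'\|dt;D)$ is reflexive. So, along a sequence $\eps\to0$, $h_\eps$ converges weakly to some $h$, and $\|h\|\le18\kappa$ a.e.\ by convexity. Put $w(t)=\sigma(y(a))+\int_a^t\|y'\|h\,ds$. Then $w_\eps(t)\rightharpoonup w(t)$ for every $t$, and $w$ has the stated properties.
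\end{proof}

\end{document}
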